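\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Sign changes and nodal domains]{Sign changes and nodal domains of
quantum ergodic eigenfunctions on surfaces with a reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Jung and Zelditch: on a closed
negatively curved surface with a reflection, the number of nodal domains of
the even (resp.\ odd) eigenfunctions tends to infinity along a subsequence of
density one, and so does the number of their zeros (resp.\ singular points) on
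the fixed curve. The only substantial input is quantum ergodicity on the
surface itself. One application of Green's formula produces sign changes for
both parities at once. An edge count in a bipartite graph turns them into
nodal domains, without using the structure of the nodal set. The fixed curve
need not separate the surface.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected $C^\infty$ surface of area $|M|$, and let
$u$ be a real eigenfunction,
\[
\Delta u=-\lambda u,\qquad \|u\|_{L^2(M)}=1,\qquad h=\lambda^{-1/2}.
\]
We write
\[
Z_u=\{u=0\},\qquad \Sigma_u=\{u=0,\ du=0\}
\]
for its nodal and singular sets, and $N(u)$ for the number of its nodal
domains, that is, of components of $M\setminus Z_u$. The purpose of this note
is to give a simple proof of the results of Jung and Zelditch \cite{JZ} on
these objects. Their main theorem is contained in Theorem \ref{domains} below.

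We begin with a statement about arbitrary curves. By an \emph{arc} we mean a
smooth embedded compact arc $\beta\subset M$, parametrized by arc length
$x\in[0,\ell]$ and equipped with a unit normal $\nu$. Along $\beta$ put
\begin{equation}\label{Q}
\begin{split}
Q_u(x)={}&u(x)\bigl(u(x+\pi h)+u(x+2\pi h)\bigr)\\
&+h^2\,\partial_\nu u(x)\int_\pi^{2\pi}|\sin t|\,\partial_\nu u(x+th)\,dt .
\end{split}
\end{equation}
Clearly $Q_u(x)\ge0$ unless $u$ or $\partial_\nu u$ takes both signs on
$[x,x+2\pi h]$.

\begin{theorem}\label{cauchy}
There is an absolute constant $c_0>0$ such that, for every arc $\beta$, every
$f\in C_c^\infty(0,\ell)$ and every quantum ergodic sequence of eigenfunctions
$u$ (see \S\ref{secQE}),
\begin{equation}\label{limit}
\int fQ_u\,dx\longrightarrow-\frac{2c_0}{|M|}\int f\,dx .
\end{equation}
In particular, for all but finitely many $u$ in the sequence, at least one of
$u$ and $\partial_\nu u$ takes both signs on $\beta$.
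\end{theorem}

For a continuous function $v$ on $\beta$, let $n_\beta(v)\le\infty$ be the
largest number of disjoint subarcs on each of which $v$ takes both signs. Then
$v$ has at least $n_\beta(v)$ sign changes and at least $n_\beta(v)$ zeros.

A smooth closed curve $H$ is \emph{asymmetric} if it has zero measure of
microlocal reflection symmetry in the sense of \cite[Definition 1]{TZ}. On
such a curve the restriction theorem of Toth and Zelditch separates the two
terms of \eqref{Q}, and we recover the first result of \cite{JZ}.

\begin{corollary}\label{asym}
Suppose that the geodesic flow is ergodic and that $H$ is asymmetric. For
every orthonormal eigenbasis $\{u_j\}$ of $L^2(M)$ there is a set
$A\subset\N$ of density one such that, for every arc $\beta\subset H$,
\[
n_\beta(u_j)\to\infty,\qquad n_\beta(\partial_\nu u_j)\to\infty
\qquad(j\to\infty,\ j\in A).
\]
\end{corollary}

This is the only statement for which we quote a restriction theorem, and
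nothing else in the note depends on it.

\subsection{Nodal intersections and singular points on the fixed curve of a
reflection}

Suppose now that $M$ is oriented, of genus $\mathfrak g$. By a
\emph{reflection} we mean an orientation-reversing isometric involution
$\sigma$ with $\Fix(\sigma)\ne\emptyset$. Its fixed set is a finite union of
simple closed geodesics. Let $\{\phi_j\}$ and $\{\psi_j\}$ be any real
orthonormal eigenbases of the even and the odd subspace of $L^2(M)$, ordered
by eigenvalue.

\begin{theorem}\label{zeros}
Let $(M,g)$ have a reflection $\sigma$ and ergodic geodesic flow. There is a
set $A\subset\N$ of density one such that, for every arc
$\beta\subset\Fix(\sigma)$,
\[
n_\beta(\phi_j)\to\infty,\qquad n_\beta(\partial_\nu\psi_j)\to\infty
\qquad(j\to\infty,\ j\in A).
\]
In particular $\#(Z_{\phi_j}\cap\beta)$ and $\#(\Sigma_{\psi_j}\cap\beta)$
tend to infinity along $A$.
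\end{theorem}

The ergodicity hypothesis holds whenever the curvature is negative \cite{An}.

\subsection{The number of nodal domains}

In general $N(u)$ need not grow with $\lambda$, as Lewy's spherical harmonics
show \cite{Le}. Ghosh, Reznikov and Sarnak \cite{GRS} observed, for the
modular surface, that sign changes along the fixed curve of a reflection force
nodal domains. Jung and Zelditch used this principle to prove the following
theorem when the curvature is negative and $\Fix(\sigma)$ separates $M$. That
separation is unnecessary is noted in \cite{Z16}.

\begin{theorem}\label{domains}
Let $(M,g)$ have a reflection and ergodic geodesic flow. There is a set
$A\subset\N$ of density one such that
\[
N(\phi_j)\to\infty,\qquad N(\psi_j)\to\infty\qquad(j\to\infty,\ j\in A).
\]
\end{theorem}

We review the earlier arguments. In \cite{JZ}, sign changes are found by
comparing $|\int_\beta u|$ with $\int_\beta|u|$. This takes the Kuznecov sum
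formula, B\'erard's sup-norm bound \cite{Be} and the restriction theorem of
Christianson, Toth and Zelditch \cite{CTZ}. Jang and Jung \cite{JJ} discovered
that quantum ergodicity alone suffices, by a positivity argument. They treat
the two parities separately, using Rellich identities of all orders, sup-norm
and $L^2$ restriction estimates, the method of moments and Bochner's theorem.

Jung and Young \cite[\S2]{JY} recast that argument, for even eigenfunctions,
as the negativity of a correlation $\int f(x)u(x)u(x+\alpha h)\,dx$. Their
deduction is brief, but it starts from the restriction theorem for $u|_\beta$.
That theorem requires the Rellich identity for general symbols, which controls
only $(1+h^2\partial_x^2)u|_\beta$, and then a further argument at the
tangential frequencies $\xi=\pm1$ in order to divide by $1-\xi^2$. For even
Hecke--Maass cusp forms, Zenz \cite{Ze} recently avoided these frequencies by
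using shifts, or positive combinations of shifts, whose multiplier vanishes
there. He evaluates the correlations by means of Dirichlet polynomials. All of
these papers pass from sign changes to nodal domains by the argument of
\cite{GRS,JZ}, which rests on the graph structure of $Z_u$.

We take the use of positivity and of wavelength shifts from \cite{JJ,JY}, and
the first term of \eqref{Q} is a combination of the kind considered by Zenz.
Formula \eqref{limit} is in substance the Cauchy data theorem of \cite{CTZ}
for one particular symbol. We prove it directly, by the Rellich method of
\cite{GL,Bu,CTZ}.

The simplification has two sources. The first is the kernel $k(t)=|\sin t|$ on
$[\pi,2\pi]$, extended by zero, for which
\[
k\ge0\qquad\text{and}\qquad k+k''=\delta_\pi+\delta_{2\pi}\ge0 .
\]
With this kernel the boundary term in Green's formula is exactly $Q_u$, so it
detects sign changes as it stands, for either parity. No estimate on the curve
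is needed, and there is no division by $1-\xi^2$. The second is that we apply
Euler's formula to a graph drawn inside the nodal domains. This works for any
even or odd $C^1$ function, so neither the local structure of $Z_u$ nor the
finiteness of $\Sigma_u$ is needed.

Combined with Zenz's counting argument and B\'erard's bound, the proof also
gives a rate. It improves the bound $(\log\lambda_j)^{a}$, $a<1/6$, of
\cite{Z16}.

\begin{corollary}\label{log}
If in Theorem \ref{domains} the curvature is negative, then there is $c>0$
such that $N(u)\ge c\log\lambda$ for $u=\phi_j$ and $u=\psi_j$ and all large
$j\in A$, where $\lambda$ is the eigenvalue of $u$.
\end{corollary}

\section{Quantum ergodicity theorem on surfaces}\label{secQE}

A sequence of eigenfunctions with $h\to0$ is \emph{quantum ergodic} if
\begin{equation}\label{QE}
\langle\Op_h(a)u,u\rangle\longrightarrow\int_{S^*M}a\,d\mu
\qquad\text{for all }a\in C_c^\infty(T^*M).
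\end{equation}
Here $\Op_h$ is a semiclassical quantization and $\mu$ is the Liouville
probability measure. We use the following classical result; see also
\cite[Chapter 15]{Zw}.

\begin{theorem}[\cite{Sh,Z87,CdV}]\label{SZC}
If the geodesic flow is ergodic, then every orthonormal eigenbasis of
$L^2(M)$, ordered by eigenvalue, has a quantum ergodic subsequence of density
one.
\end{theorem}

Let us write \eqref{QE} in Fermi coordinates
$(x,y)\in R=(0,\ell)\times(-\epsilon,\epsilon)$ along an arc $\beta$. In these
coordinates $\nu=\partial_y$ and
\[
g=\rho^2dx^2+dy^2,\qquad \rho(x,0)=1,\qquad dV=\rho\,dx\,dy .
\]
The unit covectors are $(\xi,\eta)=(\rho\cos\theta,\sin\theta)$, and
$d\mu=dV\,d\theta/(2\pi|M|)$. Put $X=h\partial_x$, $Y=h\partial_y$ and
\[
Kv(x,y)=\int_\pi^{2\pi}|\sin t|\,v(x+th,y)\,dt,\qquad
\kappa(\xi)=\int_\pi^{2\pi}|\sin t|\,e^{it\xi}\,dt .
\]
The operators $X,Y,K$ commute. They are the semiclassical Fourier multipliers
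with symbols $i\xi$, $i\eta$, $\kappa(\xi)$, and $\kappa$ is bounded together
with each of its derivatives.

Let $L_1,L_2$ be products of $X$, $Y$, $K$ and real smooth functions, let
$a_1,a_2$ be the corresponding products of symbols, and let
$F\in C_c^\infty(R)$. Along a quantum ergodic sequence,
\begin{equation}\label{QEloc}
\int F\,(L_1u)(L_2u)\,dV\longrightarrow
\int_{S^*M}F\,a_1\overline{a_2}\,d\mu .
\end{equation}
Indeed, this is \eqref{QE} for the operator $L_2^*FL_1$, which is supported in
$R$ for small $h$ and has principal symbol $Fa_1\overline{a_2}$. The lack of
compact support in $(\xi,\eta)$ is harmless. By elliptic regularity each
$X^pY^qu$ is bounded in $L^2(R)$, so a smooth frequency cutoff at
$|(\xi,\eta)|\sim T$ changes the left side by $O(1/T)$, uniformly in $h$.

In particular, thin strips carry little mass. Let
$U=\sum_{p+q\le3}|X^pY^qu|$ and let $I\subset(0,\ell)$ be a compact interval.
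Take $L_1=L_2=X^pY^q$, and take $0\le F\le1$ equal to $1$ on
$I\times[0,\delta]$ and supported in $|y|<2\delta$. This gives
\begin{equation}\label{strip}
\limsup_{h\to0}\int_{I\times[0,\delta]}U^2\,dx\,dy\le C\delta
\qquad(0<\delta<\epsilon/2).
\end{equation}
Here and below, $C$ is independent of $h$ and $\delta$.

\section{Proof of Theorem \ref{cauchy}}

\subsection{A lemma on the kernel}

\begin{lemma}\label{kernel}
For every $C^2$ function $v$ of $x$,
\begin{equation}\label{shift}
K(1+X^2)v(x)=v(x+\pi h)+v(x+2\pi h).
\end{equation}
Moreover there is $c_0>0$ such that
\begin{equation}\label{c0}
\frac1{2\pi}\int_0^{2\pi}\kappa(\cos\theta)\sin^2\theta\,d\theta
=\frac1\pi\int_{-1}^1\frac{e^{i\pi\xi}+e^{2\pi i\xi}}{\sqrt{1-\xi^2}}\,d\xi
=-c_0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $(X^2v)(x+th)=\partial_t^2[v(x+th)]$, two integrations by parts give
\eqref{shift}. For $v=e^{ix\xi/h}$ it says that
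$(1-\xi^2)\kappa(\xi)=e^{i\pi\xi}+e^{2\pi i\xi}$, which gives the first
equality in \eqref{c0}. Finally, $\cos\pi\xi+\cos2\pi\xi$ is the derivative of
$\pi^{-1}(1+\cos\pi\xi)\sin\pi\xi$, which vanishes at $0$ and $1$. Hence
\[
c_0=-\frac2\pi\int_0^1\frac{\cos\pi\xi+\cos2\pi\xi}{\sqrt{1-\xi^2}}\,d\xi
=\frac2{\pi^2}\int_0^1
\frac{\xi\,(1+\cos\pi\xi)\sin\pi\xi}{(1-\xi^2)^{3/2}}\,d\xi>0.\qedhere
\]
\end{proof}

\subsection{Completion of the proof of Theorem \ref{cauchy}}

The eigenvalue equation is $Pu=0$, where
\[
P=h^2\Delta+1=\rho^{-1}\bigl(X\rho^{-1}X+Y\rho Y\bigr)+1 .
\]
We apply Green's formula to $u$ and
\[
w=K(\rho Yu).
\]
On $y=0$ we have $\rho=1$, and the equation reads $-Y(\rho Yu)=(1+X^2)u$. So
by \eqref{shift},
\begin{equation}\label{bdry}
w\,Yu-u\,Yw=Q_u\qquad\text{on }y=0 .
\end{equation}

The function $w$ is an approximate solution: pointwise,
\begin{equation}\label{quasi}
|w|+|Xw|+h^{-1}|Pw|\le C\,KU .
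\end{equation}
This is clear for the first two terms. For the third, note that
$P(\rho Yu)=h^3[\Delta,\rho\partial_y]u$ is at most $ChU$ in absolute value,
because the commutator has order two. Translation by $th$ changes the
coefficients of $\Delta$ by $O(h)$, so also $|[P,K](\rho Yu)|\le Ch\,KU$.

Choose $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and put
$\Phi=f(x)\chi(y/\delta)$. The vector field $h(w\nabla u-u\nabla w)$ has
divergence $-h^{-1}uPw$. Multiply it by $\Phi$ and apply the divergence
theorem on $y>0$. By \eqref{bdry},
\begin{equation}\label{green}
\begin{split}
\int fQ_u\,dx={}&\int_{y>0}(-\partial_y\Phi)\,(w\,Yu-u\,Yw)\,dV\\
&+\int_{y>0}\Bigl(h^{-1}\Phi\,u\,Pw
-\rho^{-2}(\partial_x\Phi)(w\,Xu-u\,Xw)\Bigr)\,dV .
\end{split}
\end{equation}

In the second integral, $\Phi$ and $\partial_x\Phi$ are bounded independently
of $\delta$. By \eqref{quasi} the integrand is $O(U\cdot KU)$, and it is
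supported in $\supp f\times[0,\delta]$. Let $I\subset(0,\ell)$ be a compact
interval containing $\supp f$ in its interior. For small $h$, Cauchy--Schwarz
bounds the integral by $C\int_{I\times[0,\delta]}U^2\,dx\,dy$. By
\eqref{strip}, its absolute value has upper limit at most $C\delta$.

In the first integral, $\partial_y\Phi$ vanishes near $y=0$, so \eqref{QEloc}
applies. The operator taking $u$ to $w$ has symbol $i\rho\eta\kappa(\xi)$.
Thus $w\,Yu$ and $-u\,Yw$ each contribute $\rho\eta^2\kappa(\xi)$, and as
$h\to0$ the integral tends to
\[
\frac1{\pi|M|}\int_{y>0}(-\partial_y\Phi)\,\rho^2
\int_0^{2\pi}\kappa(\rho\cos\theta)\sin^2\theta\,d\theta\,dx\,dy
=-\frac{2c_0}{|M|}\int f\,dx+O(\delta).
\]
Here we used \eqref{c0}, the identity
$\int_0^\infty(-\partial_y\Phi)\,dy=f$, and $\rho=1+O(\delta)$ on $\supp\Phi$.
The left side of \eqref{green} does not depend on $\delta$, so \eqref{limit}
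follows.

If $f\ge0$ and $f\not\equiv0$, the limit is negative. Then $Q_u$ is negative
somewhere for all small $h$, which proves the last assertion. \qed

\subsection{Asymmetric curves and proof of Corollary \ref{asym}}

Under the hypotheses of the corollary, the theorem of Toth and Zelditch
\cite{TZ} (see also \cite{DZ}) provides a subsequence of density one along
which\footnote{For $a=1$ the limit is $\operatorname{length}(H)/|M|$, in
agreement with the pointwise Weyl law. The constant displayed in the preprint
of \cite{JZ} is twice as large; its value plays no role there.}
\begin{equation}\label{QER}
\langle\Op_h(a)u|_H,u|_H\rangle_{L^2(H)}\longrightarrow
\frac1{\pi|M|}\int_H\int_{-1}^1\frac{a(x,\xi)}{\sqrt{1-\xi^2}}\,d\xi\,dx
\end{equation}
for all $a\in S^0(T^*H)$. By Theorem \ref{SZC} we may take this subsequence to
be quantum ergodic.

Let $f$ be supported in the interior of an arc of $H$. The first term of
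\eqref{Q} contributes to $\int fQ_u\,dx$ the matrix element of
$a=f(x)(e^{i\pi\xi}+e^{2\pi i\xi})$. Although $a\notin S^0$, formula
\eqref{QER} holds for it. Indeed, \eqref{QER} shows that $u|_H$ is bounded in
$L^2$ and that its part with frequencies $|\xi|\ge2$ tends to zero in $L^2$,
so $a$ may be cut off in $\xi$.

By \eqref{c0}, this contribution tends to $-c_0|M|^{-1}\int f\,dx$. By
\eqref{limit}, the contribution of the second term of \eqref{Q} has the same
limit. Hence, on any given arc of $H$, each of $u$ and $\partial_\nu u$
eventually takes both signs. Apply this to $n$ disjoint subarcs of $\beta$,
with $n$ arbitrary. \qed

\section{Surfaces with a reflection and proof of Theorem \ref{zeros}}

In normal coordinates at a fixed point, $\sigma$ is an orthogonal map of
determinant $-1$, hence the reflection in a line. So $\Fix(\sigma)$ is a
finite union of disjoint simple closed geodesics, and $\sigma(x,y)=(x,-y)$ in
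Fermi coordinates along any arc of it. Therefore
\begin{equation}\label{parity}
\partial_\nu\phi_j=0\quad\text{and}\quad\psi_j=0\qquad\text{on }\Fix(\sigma).
\end{equation}

\begin{lemma}\label{density}
If the geodesic flow is ergodic, there is a set $A\subset\N$ of density one
such that $\{\phi_j\}_{j\in A}$ and $\{\psi_j\}_{j\in A}$ are quantum ergodic.
\end{lemma}

\begin{proof}
Merge the two bases into an eigenbasis of $L^2(M)$ and apply Theorem
\ref{SZC}. Take a disc disjoint from its image under $\sigma$. Functions
supported in it have even and odd extensions. By min-max, the eigenvalues of
$\phi_j$ and $\psi_j$ are therefore at most the $j$th Dirichlet eigenvalue of
the disc, which is $O(j)$. By Weyl's law, the $\phi_i$ and $\psi_i$ with
$i\le j$ are among the first $O(j)$ members of the merged basis, and only
$o(j)$ of those are discarded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zeros}]
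Take $A$ from Lemma \ref{density}, and fix $n$ disjoint subarcs of $\beta$. By
Theorem \ref{cauchy} and \eqref{parity}, for all large $j\in A$ each of
$\phi_j$ and $\partial_\nu\psi_j$ takes both signs on each subarc. Since $n$
is arbitrary, this proves the two limits. By \eqref{parity}, every zero of
$\partial_\nu\psi_j$ on $\beta$ lies in $\Sigma_{\psi_j}$.
\end{proof}

\section{From sign changes to nodal domains}

\subsection{A bipartite graph and completion of the proof of Theorem
\ref{domains}}

The count in the next lemma is the standard one which bounds from below the
genus of the complete bipartite graph $K_{3,n}$.

\begin{lemma}\label{graph}
Let $\beta\subset\Fix(\sigma)$ be an arc and let $u\in C^1(M)$ be even or odd.
Put $v=u|_\beta$ in the even case and $v=\partial_\nu u|_\beta$ in the odd
case. Then
\[
N(u)\ge\tfrac14\,n_\beta(v)-\mathfrak g .
\]
\end{lemma}

\begin{proof}
Call the components of $M\setminus(Z_u\cup\Fix(\sigma))$ \emph{pieces}. A
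nodal domain $\Omega$ contains at most two pieces. To see this, let
$W\subset\Omega$ be one of them. The set $\Omega\cap\overline{W\cup\sigma W}$
is closed in $\Omega$. It is also open, because $\Fix(\sigma)$ cuts a small
disc around a fixed point into two halves exchanged by $\sigma$. So it equals
$\Omega$, and every piece in $\Omega$ is $W$ or $\sigma W$.

Let $1\le n\le n_\beta(v)$ be an integer. Choose disjoint arcs
$\beta_1,\dots,\beta_n$ in the interior of $\beta$ such that $v$ has opposite
signs at the two ends of each. At each end $x$ erect a short normal segment
$\{x\}\times(0,\epsilon']$. In both parities $u$ has the sign of $v(x)$ on
this segment. So the two segments belonging to $\beta_i$ lie in different
pieces. Let $m\le2N(u)$ be the number of pieces which contain a segment.

Slit $M$ along $\beta$ and fill the slit with a disc $D$. The resulting
surface is homeomorphic to $M$, and the pieces are unaffected. Regard the
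$\beta_i$ as lying on the lip of the slit which faces $y>0$. The segments do
not disconnect the pieces, since each has a free upper end. In each of the $m$
pieces, join these upper ends by an embedded tree which otherwise avoids the
segments, and collapse the tree to a point.

Take as vertices these $m$ points, the centre of $D$, and the midpoints of the
$\beta_i$. From the midpoint of each $\beta_i$ draw three edges: one radially
to the centre of $D$, and two which follow $\beta_i$ to its ends and continue
up the normal segments. We obtain an embedded, connected, simple bipartite
graph with $n+m+1$ vertices and $3n$ edges. Each face has at least four sides,
so there are at most $3n/2$ faces. Each face has Euler characteristic at most
$1$, so
\[
2-2\mathfrak g\le(n+m+1)-3n+\tfrac32n .
\]
Thus $2N(u)\ge m\ge\frac n2+1-2\mathfrak g$.
\end{proof}

Applying Lemma \ref{graph} to the sequences of Theorem \ref{zeros} proves
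Theorem \ref{domains}. \qed

\subsection{Proof of Corollary \ref{log}}

We follow the counting argument of Zenz \cite[\S3]{Ze}. Let $u$ be $\phi_j$ or
$\psi_j$ with $j\in A$ large, and let $\beta$ and $v$ be as in Lemma
\ref{graph}. Fix $f\ge0$, $f\not\equiv0$, in Theorem \ref{cauchy}, and put
$E=\{x\in\supp f:Q_u(x)<0\}$. The interior gradient estimate on balls of
radius $h$ gives $h\|\nabla u\|_\infty\le C\|u\|_\infty$. Hence
$|Q_u|\le C\|u\|_\infty^2$, and \eqref{limit} forces
$|E|\ge c\|u\|_\infty^{-2}$.

For $x\in E$, the function $v$ takes both signs on $[x,x+2\pi h]$. Choose a
maximal disjoint family of these intervals. It has at most $n_\beta(v)$
members, and every point of $E$ is within $2\pi h$ of the left end of one of
them. Therefore $|E|\le4\pi h\,n_\beta(v)$, and
\[
n_\beta(v)\ge c\,\lambda^{1/2}\,\|u\|_\infty^{-2}.
\]
In negative curvature $\|u\|_\infty^2\le C\lambda^{1/2}/\log\lambda$ by
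\cite{Be}. So $n_\beta(v)\ge c\log\lambda$, and Lemma \ref{graph} completes
the proof. \qed

\end{document}
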